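# A short proof that the $q$-rook monoid algebra is a quotient of a Hecke algebra

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

The partial permutations of $\{1,\dots,k\}$ form the rook monoid. The $q$-rook monoid algebra $R_k(q)$ deforms the algebra of this monoid, much as the Iwahori–Hecke algebra deforms the group algebra of the symmetric group. Halverson and Ram [HR] proved that $R_k(q)$ is a quotient of a Hecke algebra of type B, and hence of the affine Hecke algebra of type A. The substance of their theorem is the equivalence of two presentations, one with idempotents $P_1,\dots,P_k$ and one with a single idempotent $X_1$. This note derives the equivalence from two observations.

(a) One identity in rank two translates the relations in both directions.

(b) In terms of the elements $S_i=qT_i^{-1}$, the hard relations say that $P_i$ is the zero element of a certain monoid. This follows from the braid relation by an induction in which the quadratic relation plays no part.

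Solomon [So] introduced $R_k(q)$, and Halverson [Ha] gave the presentation by the $P_i$, including the recursion $P_{i+1}=qP_iT_i^{-1}P_i$. The proof in [HR, §1] makes separate rank two calculations in the two algebras. It then expands the recursion by the quadratic relation and computes both $P_{i+1}^2$ and $P_{i+1}T_i$ in a simultaneous induction. Rosso [Ro] proved a parallel quotient theorem for the mirabolic Hecke algebra, which is isomorphic to a $q$-rook monoid algebra after a change of parameter [CLWY], [JL]. Wan [Wa, Lemma 2.4] established the relations among the $P_i$ in that algebra by calculations of the same kind as in [HR].

The work closest to (b) is that of Gay and Hivert [GH, §3] on the degeneration at $q=0$, where the presentation becomes that of a monoid. They expand $P_i$ as an explicit word in the generators and verify idempotence and absorption on these words. The monoid point of view is taken from them, and at $q=1$ it goes back to Popova's presentation of the rook monoid [Po]. The step of substituting the recursion into itself and applying the braid relation already occurs inside the calculations of [HR]. What is added here is that the generators $S_i$ reduce the induction to this one step for every $q$, and that idempotence then needs no calculation.

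The note proves the following.

(a) The two presentations define the same algebra (Theorem 1.8). This is the main theorem [HR, Theorem 1.10], here over any commutative ring in which $q$ is a unit.

(b) For every $q\in\mathbb C^*$ we have $R_k(q)\cong H_k(0,1;q)/I$, where $I$ is generated by the minimal ideal of $H_2(0,1;q)$ belonging to $((1^2),\emptyset)$ (Theorem 2.2).

The proofs of (a) and (b) quote no earlier results. Corollary 2.3 recalls how the semisimplicity criterion and the irreducible modules follow. The Schur–Weyl dualities of [HR, §3] are separate results and are not revisited.

## 1. Two presentations of $R_k(q)$

Let $K$ be a commutative ring, let $q\in K$ be a unit, and put $z=q-q^{-1}$. Assume $k\ge2$, since for $k=1$ both algebras below are freely generated by one idempotent.

The $K$-algebra $R_k(q)$ has generators $T_1,\dots,T_{k-1},P_1,\dots,P_k$ and relations

$$
\begin{array}{lll}
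\text{(A1)} & T_i^2=zT_i+1, & \\
\text{(A2)} & T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}, & \\
\text{(A3)} & T_iT_j=T_jT_i, & |i-j|>1,\\
\text{(R1)} & P_i^2=P_i, & \\
\text{(R2)} & P_iP_j=P_jP_i, & \\
\text{(R3)} & P_iT_j=T_jP_i, & i<j,\\
\text{(R4)} & P_iT_j=T_jP_i=qP_i, & j<i,\\
\text{(R5)} & P_{i+1}=qP_iT_i^{-1}P_i, &
\end{array}
\tag{1.1}
$$

where the indices take all values for which the symbols are defined. By (A1), each $T_i$ is invertible, with $T_i^{-1}=T_i-z$.

The $K$-algebra $A_k(q)$ has generators $T_1,\dots,T_{k-1},X_1$, subject to (A1)–(A3) and

$$
\begin{array}{lll}
\text{(B1)} & X_1T_j=T_jX_1, & j\ge2,\\
\text{(B2)} & X_1^2=X_1, & \\
\text{(B3)} & X_1X_2=X_2X_1, & \text{where } X_2=T_1X_1T_1,\\
\text{(B4)} & p=0, & \text{where } p=(1-X_1)(T_1-q)(1-X_1)(1-X_2).
\end{array}
\tag{1.2}
$$

**Lemma 1.3.** *Let $T_1$ and $X_1$ be elements of a $K$-algebra satisfying (A1) and (B2). Put $P_1=1-X_1$ and $P_2=qP_1T_1^{-1}P_1$.*

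*(a) Relation (B3) holds if and only if $P_2T_1=T_1P_2$.*

*(b) If (B3) holds, then $p=q^{-1}P_2(T_1-q)T_1$.*

*Consequently, (B3) and (B4) together are equivalent to $P_2T_1=T_1P_2=qP_2$.*

*Proof.* By (A1), $1-X_2=T_1P_1T_1-zT_1$. Since $P_1^2=P_1$ and $T_1-z=T_1^{-1}$,

$$
\begin{aligned}
P_1(1-X_2)&=P_1(T_1-z)P_1T_1=q^{-1}P_2T_1,\\
(1-X_2)P_1&=T_1P_1(T_1-z)P_1=q^{-1}T_1P_2.
\end{aligned}
\tag{1.4}
$$

Relation (B3) says that the two left sides are equal, which proves (a). When it holds, $P_2$ commutes with $T_1$. Then (1.4) and $P_1P_2=P_2$ give

$$
p=P_1(T_1-q)\,q^{-1}P_2T_1=q^{-1}P_2(T_1-q)T_1 .
$$

The last assertion follows because $T_1$ is invertible. ∎

Say that an element $a$ of a monoid *absorbs* $m$ if $am=ma=a$.

**Lemma 1.5.** *Let $P_1,S_1,\dots,S_{k-1}$ be elements of a monoid, with the $S_i$ satisfying the braid relations (A2) and (A3). Define $P_{i+1}=P_iS_iP_i$, and suppose that*

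$$
P_1^2=P_1,\qquad P_1S_j=S_jP_1\ \ (j\ge2),\qquad P_2S_1=S_1P_2=P_2.
\tag{1.6}
$$

*Let $M_i$ be the submonoid generated by $P_1,S_1,\dots,S_{i-1}$. Then*

*(a) $P_i$ lies in $M_i$ and commutes with $S_j$ for $j>i$;*

*(b) $P_i$ absorbs every element of $M_i$.*

*Proof.* (a) The recursion shows that $P_i\in M_i$. For $j>i$, the element $S_j$ commutes with each generator of $M_i$.

(b) We use induction on $i$, the case $i=1$ being $P_1^2=P_1$. If $P_i$ absorbs $M_i$, then so does $P_{i+1}=P_iS_iP_i$. It remains to show that $P_{i+1}$ absorbs the new generator $S_i$. For $i=1$ this is in (1.6).

For $i\ge2$, the element $P_{i-1}$ commutes with $S_i$ and is absorbed by $P_i$, so

$$
P_{i+1}=P_iS_i\,(P_{i-1}S_{i-1}P_{i-1})=P_iS_iS_{i-1}P_{i-1}.
$$

Since $P_i$ also absorbs $S_{i-1}$, the braid relation gives

$$
P_{i+1}S_i=P_i\,(S_iS_{i-1}S_i)\,P_{i-1}=P_i\,(S_{i-1}S_iS_{i-1})\,P_{i-1}=P_iS_iS_{i-1}P_{i-1}=P_{i+1}.
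\tag{1.7}
$$

The hypotheses and the recursion are unchanged when all products are reversed, so the same two lines read backwards give $S_iP_{i+1}=P_{i+1}$. ∎

**Theorem 1.8.** *There is an isomorphism $A_k(q)\cong R_k(q)$ given by $T_i\mapsto T_i$ and $X_1\mapsto1-P_1$.*

*Proof.* In $R_k(q)$, put $X_1=1-P_1$. Then (B1) and (B2) follow from (R3) and (R1). Relations (B3) and (B4) follow from (R4) and (R5) by Lemma 1.3. This gives a homomorphism $A_k(q)\to R_k(q)$.

In $A_k(q)$, put $P_1=1-X_1$ and $S_i=qT_i^{-1}$, and define $P_2,\dots,P_k$ by (R5), which reads $P_{i+1}=P_iS_iP_i$. The $S_i$ satisfy the braid relations because the $T_i$ do. The three conditions in (1.6) hold by (B2), (B1) and Lemma 1.3, respectively. So Lemma 1.5 applies to the multiplicative monoid of $A_k(q)$. Part (a) gives (R3). By part (b), $P_i$ absorbs $P_j$ for $j\le i$, which gives (R1) and (R2). It also absorbs $qT_j^{-1}$ for $j<i$, which is (R4). This gives a homomorphism $R_k(q)\to A_k(q)$.

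The two maps are mutually inverse on $T_1,\dots,T_{k-1}$ and $P_1=1-X_1$. These elements generate $A_k(q)$, and by (R5) they generate $R_k(q)$. ∎

**Remark 1.9.** Lemma 1.5 requires neither a quadratic relation nor invertibility of the $S_i$. With $S_i$ equal to the idempotent generator $\pi_i$ of the $0$-Hecke monoid, it gives the equivalence of presentations in [GH, §3]. With $S_i=-T_i^{-1}$, in the notation of [Wa], it replaces the induction in [Wa, Lemma 2.4].

## 2. Hecke algebras of type B

Now take $K=\mathbb C$. As in [HR], the affine Hecke algebra of type A is defined by (A1)–(A3), (B1) and (B3), with $X_1$ not required to be invertible. Its quotient by the relation $(X_1-u_1)(X_1-u_2)=0$ is the Iwahori–Hecke algebra $H_k(u_1,u_2;q)$ of type $B_k$. Thus $H_k(0,1;q)$ is defined by the relations of $A_k(q)$ other than (B4).

### *The quotient*

The pair of partitions $((1^2),\emptyset)$ labels the one-dimensional representation

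$$
\chi\colon H_2(0,1;q)\to\mathbb C,\qquad \chi(X_1)=0,\quad \chi(T_1)=-q^{-1}.
$$

**Lemma 2.1.** *In $H_2(0,1;q)$ the element $p$ is nonzero, and $hp=ph=\chi(h)p$ for all $h$. Hence $\mathbb Cp$ is a minimal two-sided ideal. When $H_2(0,1;q)$ is semisimple, it is the simple component labelled by $((1^2),\emptyset)$.*

*Proof.* By Lemma 1.3, $p=q^{-1}P_2(T_1-q)T_1$, and the factors commute. Since $X_1P_2=P_2X_1=0$, we get $X_1p=pX_1=0$. Since (A1) says that $(T_1-q)(T_1+q^{-1})=0$, we get $T_1p=pT_1=-q^{-1}p$.

Setting $X_1=0$ maps $H_2(0,1;q)$ onto $\mathbb C[T_1]/(T_1^2-zT_1-1)$. This map sends $p$ to $T_1-q\neq0$, so $p\ne0$. Finally, a one-dimensional two-sided ideal of a semisimple algebra is the simple component belonging to the character that it affords. ∎

**Theorem 2.2.** *Let $q\in\mathbb C^*$, and let $I$ be the ideal of $H_k(0,1;q)$ generated by the minimal ideal $\mathbb Cp$ of $H_2(0,1;q)$. Then*

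$$
R_k(q)\cong H_k(0,1;q)/I .
$$

*In particular, $R_k(q)$ is a quotient of the affine Hecke algebra of type A.*

*Proof.* The quotient is $A_k(q)$ by definition, so Theorem 1.8 applies. ∎

### *Irreducible representations*

Put $[k]!=\prod_{i=1}^k(1+q^2+\cdots+q^{2(i-1)})$. The corollary below, whose deduction follows [HR, §2], uses three known facts.

(i) The Hecke algebra $H_k(q)$ of type A, defined by (A1)–(A3), is semisimple if and only if $[k]!\ne0$ [GU].

(ii) The algebra $H_k(u_1,u_2;q)$ is semisimple if and only if $[k]!\ne0$ and $q^{2d}u_1\ne u_2$ for all $|d|<k$ [Ar].

(iii) In that case its irreducible modules are the seminormal modules $H^\lambda$, indexed by pairs of partitions $\lambda=(\lambda^{(1)},\lambda^{(2)})$ with $k$ boxes in all. The restriction of $H^\lambda$ to $H_{k-1}(u_1,u_2;q)$ is the direct sum of the $H^\mu$ with $\mu$ obtained from $\lambda$ by removing one box [Ho], [AK].

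**Corollary 2.3.** *The algebra $R_k(q)$ is semisimple if and only if $[k]!\ne0$. Its irreducible modules are then the $H_k(0,1;q)$-modules $H^\lambda$ for which $\lambda^{(1)}$ has at most one row.*

*Proof.* There are surjections $H_k(0,1;q)\to R_k(q)\to H_k(q)$, the second given by $X_1\mapsto1$. Quotients of semisimple algebras are semisimple, so (i) and (ii) give the criterion.

By Theorem 2.2, $H^\lambda$ is an $R_k(q)$-module exactly when $p$ annihilates it. By Lemma 2.1, this means that $\chi$ does not occur in its restriction to $H_2(0,1;q)$. By (iii), this holds exactly when $\lambda^{(1)}$ does not contain $(1^2)$. ∎
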